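# A short proof of the Farhangi–Magner theorem on $ax+by=cw^mz^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all parts of the theorem of Farhangi and Magner on the partition regularity of $ax+by=cw^mz^n$. A pigeonhole argument replaces ultrafilters and central sets. An explicit colouring replaces Rado functionals. One identity between characters replaces the estimates for densities of primes. The proof also covers the exponent $n=8$, which was excluded before, and closes a gap in the original argument.

## 1. Introduction

An equation is *partition regular* (PR) over a set $S$ if every finite colouring of $S$ admits a monochromatic solution. Fix nonzero integers $a,b,c$ and $m,n\in\mathbb N=\{1,2,\dots\}$. Put
$$\alpha=\frac ac,\qquad \beta=\frac bc,\qquad \gamma=\alpha+\beta,\qquad D=\{\alpha,\beta,\gamma\}.$$
The equation $ax+by=cw^mz^n$ becomes
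$$\alpha x+\beta y=w^mz^n.\tag{1}$$
A solution is *constant* if $x=y=w=z$.

**Theorem** (Farhangi–Magner [9, Theorem 1]).

**(i)(a)** *If $m,n\ge2$ and $\gamma\ne0$, there is a finite colouring of $\mathbb Z\setminus\{0\}$ with no nonconstant monochromatic solution of (1).*

**(i)(b)** *If $\gamma=0$, then (1) is PR over $\mathbb N$ for all $m,n$.*

**(ii)** *Let $m=1$. If $D$ contains $\rho^n$ for some $\rho\in\mathbb Q$, then (1) is PR over $\mathbb Z\setminus\{0\}$. If moreover $\rho\ge0$, it is PR over $\mathbb N$.*

**(iii)** *Let $m=1$, and suppose that (1) is PR over $\mathbb Q^\times$.*

- **(a)** *If $n$ is odd, then $D$ contains an $n$th power of a rational.*
- **(b)** *If $n\neq4$ is even, then $D$ contains an $(n/2)$th power of a rational.*
- **(c)** *If $n$ is even, then one of $\alpha,\beta,\gamma,\alpha\beta\gamma$ is a rational square.*

This differs from the statement in [9] in two ways. First, (iii)(b) in [9] also excludes $n=8$. Second, (i)(a) in [9] says simply that (1) is not PR. Constant solutions have to be discounted there, since $x+y=2w^2z^2$ has the solution $(1,1,1,1)$. If they are counted, our (i)(a) shows that (1) is PR only in the trivial case $\gamma=t^{m+n-1}$ with $t\in\mathbb Z$. So it gives the printed assertion whenever that assertion is true.

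### Previous work

Bergelson [3] proved that $x-y=P(z)$ is PR for integer polynomials $P$ with $P(0)=0$. Bergelson [4] and Hindman [11] proved with ultrafilters that $x+y=wz$ is PR; see also Di Nasso and Luperi Baglini [8].

The proof in [9] is the only earlier proof of the Theorem that I know. Later, Arruda and Luperi Baglini [1] developed the Rado functionals of Barrett, Lupini and Moreira [2], on which its part (i)(a) rests. Mishra [12] generalised the power-residue theorem behind (iii)(a), building on Schinzel and Skałba [16]. For even $n$ his classification covers pairs of rationals, whereas (iii)(b) concerns triples.

### What is new

| Part | Tools in [9] | Tools here |
|---|---|---|
| (i)(a) | Rado functionals, the maximal Rado condition, Rado's homogeneous and inhomogeneous theorems | An explicit colouring |
| (i)(b) | Bergelson's theorem, quoted | A direct proof from Lemma 1 and the theorems of Herglotz and Weyl |
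| (ii) | An ultrafilter whose members are additively and multiplicatively central, and a Deuber-type theorem for central sets | Lemma 1, pigeonhole, and Rado's theorem for one equation |
| (iii) | Chebotarev densities with inclusion–exclusion and a case analysis, irreducibility of binomials, Schinzel's theorem, Fermat's Last Theorem | Frobenius's theorem and two short lemmas; for $n\equiv4\pmod 8$, also the Darmon–Merel theorem |

One deep result remains, that of Darmon and Merel. It is used only to remove a minus sign in (iii)(b) when $n\equiv4\pmod8$. The argument in [9] overlooks this sign, and the auxiliary theorem it uses is false for $n=12$ (see Section 5). For all other $n$, the proof needs neither Fermat's Last Theorem nor a substitute for it.

### Results quoted

Besides basic facts about $\mathbb Q_p$ and cyclotomic fields, we use the following. Write $e(\theta)=e^{2\pi i\theta}$.

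**Rado** [14]. A homogeneous linear equation with nonzero rational coefficients is PR over $\mathbb N$ if some nonempty set of its coefficients sums to zero.

**Herglotz.** A positive semidefinite function $\varphi$ on $\mathbb Z$ has the form $\varphi(h)=\int e(h\theta)\,d\mu(\theta)$ for a finite positive measure $\mu$ on $\mathbb R/\mathbb Z$.

**Weyl** [19]. For irrational $\theta$ and $d\geq1$, the average of $e(t^d\theta)$ over an interval $I$ of integers tends to $0$ as $|I|\to\infty$, uniformly in the position of $I$.

**Frobenius** (see [18]). If $f\in\mathbb Q[X]$ has a root in every $\mathbb Q_p$, then every element of the Galois group of $f$ fixes a root of $f$.

**Darmon–Merel** [7], with Poonen [13] for small exponents. For $k\ge4$, the equation $A^k+B^k=C^2$ has no solution in nonzero coprime integers.

For $k=3$ we use the classical fact that the only rational points with $XY\ne0$ on the curves $Y^2=X^3\pm1$ are $(2,\pm3)$. These are the rank-zero curves 36A1 and 144A1 of [6]; the first case goes back to Euler.

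## 2. Finding monochromatic solutions

A subset $T$ of an abelian group $\Gamma$ is *thick* if it contains a translate $tE$ of every finite set $E\subseteq\Gamma$. The next lemma lets us ignore the colour of $z$, provided that we can place $z$ in any given thick set. The use of thick unions of colour classes follows an idea of Bowen and Sabok [5, §§3–4].

**Lemma 1.** *Consider an equation in $x_1,\dots,x_s,z\in\Gamma$ whose solutions are preserved by $(x_1,\dots,x_s,z)\mapsto(tx_1,\dots,tx_s,z)$ for all $t\in\Gamma$. Suppose that for every finite colouring of $\Gamma$ and every thick set $T$, there is a solution with $x_1,\dots,x_s$ of one colour and $z\in T$. Then the equation is PR over every thick set $S$.*

*Proof.* Let $\kappa$ be an $r$-colouring of $S$. Choose a minimal collection of colour classes whose union $T$ is thick. For each class $C\subseteq T$, the set $T\setminus C$ is not thick, so it contains no translate of some finite set $F_C$. Let $F$ be the union of the sets $F_C$. Then every translate of $F$ inside $T$ meets every colour class in $T$.

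By the hypothesis and compactness, there is a finite $E\subseteq\Gamma$ such that every $r^{|F|}$-colouring of $E$ admits a solution with $x_1,\dots,x_s\in E$ of one colour and $z\in T$. Choose $t$ with $tEF\subseteq T$. Colour $x\in E$ by the vector $(\kappa(txf))_{f\in F}$, and take such a solution.

Since $tx_1F\subseteq T$ and $z\in T$, some $f\in F$ has $\kappa(tx_1f)=\kappa(z)$. Then $(tfx_1,\dots,tfx_s,z)$ is a monochromatic solution. ∎

### Proof of (ii)

If $\rho=0$, then $\gamma=0$, and (i)(b), proved below, applies. So let $\rho\neq0$. Take $\Gamma=\mathbb Q_{>0}$ if $\rho>0$, and $\Gamma=\mathbb Q^\times$ otherwise. Clearing denominators shows that $S=\Gamma\cap\mathbb Z$ is thick. The equation $\alpha x+\beta y=wz^n$ is preserved by scaling $x,y,w$, so it suffices to check the hypothesis of Lemma 1.

Let $\Phi$ be an $r$-colouring of $\Gamma$, and let $T$ be thick. By thickness, choose $g_0,\dots,g_r\in\Gamma$ successively so that $\rho g_j/g_i\in T$ whenever $i<j$.

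Colour $t\in\mathbb N$ by the vector $(\Phi(t/g_i^n))_{0\le i\le r}$. Since $\rho^n\in D$, Rado's theorem gives $x,y,u$ with the same vector such that
$$\alpha x+\beta y=\rho^nu.$$
This vector has $r+1$ entries, so two of them agree, say in positions $i<j$. Then $x/g_i^n$, $y/g_i^n$ and $u/g_j^n$ have the same $\Phi$-colour, and
$$\alpha\,\frac{x}{g_i^n}+\beta\,\frac{y}{g_i^n}=\frac{u}{g_j^n}\left(\frac{\rho g_j}{g_i}\right)^{n},\qquad \frac{\rho g_j}{g_i}\in T.$$
This is the required solution. ∎

### Proof of (i)(b)

Put $w=z$ and $d=m+n\geq2$, so that the equation is $x-y=(c/a)z^d$. It is preserved by translating $x$ and $y$. We apply Lemma 1 with $\Gamma=(\mathbb Z,+)$ and $S=\mathbb N$, checking its hypothesis by Furstenberg's spectral argument [10].

Let $\Phi$ be an $r$-colouring of $\mathbb Z$, and let $T$ be thick. Along a suitable sequence $N\to\infty$, the limit
$$\varphi(h)=\lim\frac1N\,\#\{1\le y\le N:\Phi(y+h)=\Phi(y)\}$$
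exists for every $h\in\mathbb Z$. The matrix $(\varphi(h-h'))_{1\le h,h'\le H}$ is a limit of averages of the matrices $(\mathbf 1_{\Phi(y+h)=\Phi(y+h')})$. After reordering, each of these is a direct sum of at most $r$ all-ones blocks. So each is positive semidefinite and has mean entry at least $1/r$. Herglotz's theorem gives
$$\varphi(h)=\int e(h\theta)\,d\mu,\qquad \int\Big|\frac1H\sum_{h=1}^He(h\theta)\Big|^2d\mu\ge\frac1r .$$
Letting $H\to\infty$, we get $\mu(\{0\})\ge1/r$.

Choose a positive multiple $q$ of $a$ so divisible that the set $B=\{\theta\in\mathbb Q/\mathbb Z:q\theta\ne0\}$ has $\mu(B)<1/r$. Then $M=cq^d/a$ is a nonzero multiple of $q$. Since $T$ is thick, it contains $qI$ for arbitrarily long intervals $I$. For these,
$$\frac1{|I|}\sum_{t\in I}\varphi(Mt^d)=\int\frac1{|I|}\sum_{t\in I}e(Mt^d\theta)\,d\mu .$$
The integrand has modulus at most $1$ and equals $1$ when $q\theta=0$. By Weyl's theorem it tends to $0$ for irrational $\theta$. So the left side has lower limit at least $\mu(\{0\})-\mu(B)>0$.

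Hence $\varphi(Mt^d)>0$ for some $z=qt\in T$. This gives $x,y$ of the same colour with $x-y=Mt^d=(c/a)z^d$. ∎

## 3. The obstructing colouring

Both negative results start from the following form of Rado's colouring [14].

**Lemma 2.** *Let $\gamma\ne0$ and $\varepsilon>0$, and let $K$ be $\mathbb R$ or $\mathbb Q_p$. There is a finite colouring of $K^\times$ such that, whenever $x$ and $y$ have the same colour,*
$$\alpha x+\beta y=\delta u(1+\eta)\quad\text{for some }\delta\in D,\ u\in\{x,y\},\ |\eta|<\varepsilon.\tag{2}$$

*Proof.* In $\mathbb R$, colour $x$ by its sign and by $\lfloor N\log|x|\rfloor \bmod N^2$. In $\mathbb Q_p$, write $x=p^vx'$ with $x'$ a unit, and colour $x$ by $v \bmod N$ and $x' \bmod p^N$.

For $N$ large, the ratio $s=y/x$ of any two elements of one colour is as close as we wish to one of $0$, $1$, $\infty$. Now use the corresponding expression in
$$\alpha x+\beta y=\alpha x\Big(1+\frac\beta\alpha s\Big)=\gamma x\Big(1+\frac\beta\gamma(s-1)\Big)=\beta y\Big(1+\frac\alpha\beta s^{-1}\Big).\qquad∎$$

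### Proof of (i)(a)

Put $C=\log2+\max_{\delta\in D}\big|\log|\delta|\big|$, and fix an integer $L>1+\log_{3/2}(m+n+1)$. Take the colouring of Lemma 2 with $K=\mathbb R$ and $\varepsilon=1/2$, and refine it on $\mathbb Z\setminus\{0\}$ as follows. Give each of the finitely many $t$ with $\log|t|<2C$ a colour of its own. For every other $t$, also record the residue modulo $L$ of
$$\ell(t)=\lfloor\log_{3/2}\log|t|\rfloor .$$

Suppose there is a nonconstant monochromatic solution. Then $\log|t|\ge2C$ for each of its entries $t$. Let $v$ be whichever of $w,z$ has the larger absolute value. By (2) we have $w^mz^n=\delta u(1+\eta)$ with $u\in\{x,y\}$. Since $m,n\ge2$,
$$2\log|v|-C\le\log|u|\le(m+n)\log|v|+C.$$
Thus $3/2\le\log|u|/\log|v|\le m+n+1$, and so $0<\ell(u)-\ell(v)<L$. Hence $u$ and $v$ have different colours, a contradiction. ∎

The $p$-adic version of the colouring gives a condition at every prime. In [9] this condition is obtained for large primes, and for certain other primes by means of Rado functionals.

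**Lemma 3.** *If $\gamma\neq0$ and $\alpha x+\beta y=wz^n$ is PR over $\mathbb Q^\times$, then for every prime $p$ some element of $D$ is an $n$th power in $\mathbb Q_p$.*

*Proof.* The $n$th powers form an open subgroup $P$ of finite index in $\mathbb Q_p^\times$. Choose $\varepsilon$ so that $|\eta|<\varepsilon$ implies $1+\eta\in P$. Refine the colouring of Lemma 2 by the cosets of $P$. A monochromatic solution then gives $\delta=(w/u)\,z^n(1+\eta)^{-1}\in P$. ∎

## 4. From local powers to rational powers

We need two lemmas. The first is a character form of Scorza's theorem on groups covered by three subgroups [17]; compare [16]. The second is essentially the rational case of Schinzel's theorem on abelian binomials [15], with attention to the sign. Write $\zeta_d=e(1/d)$.

**Lemma 4.** *Let $\chi_1,\chi_2,\chi_3$ be nontrivial homomorphisms from a finite group to $\mathbb C^\times$ whose kernels cover the group. Then $\chi_1\chi_2\chi_3=1$, and $\chi_j^2=1$ for each $j$.*

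*Proof.* Expand the identity $(1-\chi_1)(1-\chi_2)(1-\chi_3)=0$ and average it over the group. A character has average $1$ if it is trivial, and $0$ otherwise. So the constant term can be cancelled only by the term $-\chi_1\chi_2\chi_3$, and hence $\chi_1\chi_2\chi_3=1$. The same holds with $\chi_j$ replaced by $\chi_j^{-1}$, which has the same kernel. Therefore $\chi_j^2=1$. ∎

**Lemma 5.** *Let $\delta\in\mathbb Q^\times$ be a $d$th power in $\mathbb Q(\zeta_d)$. Then $|\delta|=t^{d/2}$ for some positive rational $t$. If $d$ is odd, then $\delta$ is a $d$th power in $\mathbb Q$. If $8\mid d$, then $\delta>0$.*

*Proof.* Write $\delta=\xi^d$, and put $t=\xi\bar\xi=|\delta|^{2/d}$. Every automorphism $\sigma$ of $\mathbb Q(\zeta_d)$ commutes with complex conjugation, so $\sigma(t)=|\sigma(\xi)|^2=t$. Hence $t\in\mathbb Q$.

If $d$ is odd, then $\delta^2=t^d$ shows that $d$ divides every valuation $v_p(\delta)$. Also $-1$ is a $d$th power, so $\delta$ is one too.

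Let $8\mid d$. The square root of any rational lies in $\mathbb Q(\zeta_{8s})$ for some odd $s$, so $\omega=\xi/\sqrt t$ lies in $\mathbb Q(\zeta_{ds})$ for some odd $s$. Since $\omega^d=\operatorname{sgn}\delta$, it is a root of unity. As $ds$ is even, the roots of unity in this field have order dividing $ds$. Thus $(\operatorname{sgn}\delta)^s=\omega^{ds}=1$, and $\delta>0$. ∎

### Proof of (iii)

All three claims are trivial if $\gamma=0$, so assume $\gamma\ne0$. Let $\Omega\subset\mathbb C$ be the splitting field of $(X^n-\alpha)(X^n-\beta)(X^n-\gamma)$. By Lemma 3 and Frobenius's theorem,
$$\text{every automorphism of }\Omega\text{ fixes an }n\text{th root of some element of }D.\tag{3}$$

Fix $d\mid n$, and put $G_d=\operatorname{Gal}(\Omega/\mathbb Q(\zeta_d))$. Each $\delta$ in the multiplicative group generated by $D$ defines a character
$$\chi_\delta(\sigma)=\sigma(\delta^{1/d})/\delta^{1/d}$$
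of $G_d$, which does not depend on the choice of root. We have $\chi_{\delta\delta'}=\chi_\delta\chi_{\delta'}$ and $\chi_\delta^d=1$. Also, $\chi_\delta=1$ exactly when $\delta$ is a $d$th power in $\mathbb Q(\zeta_d)$.

By (3), the kernels of $\chi_\alpha,\chi_\beta,\chi_\gamma$ cover $G_d$. Either one of these characters is trivial, or Lemma 4 applies. So for each $d\mid n$, at least one of the following holds.

- **(A$_d$)** Some element of $D$ is a $d$th power in $\mathbb Q(\zeta_d)$.
- **(B$_d$)** The number $d$ is even, and $\alpha^2,\beta^2,\gamma^2,\alpha\beta\gamma$ are all $d$th powers in $\mathbb Q(\zeta_d)$.

Taking $d=2$ proves **(c)**.

For odd $d$, (A$_d$) must hold, so $D$ contains a rational $d$th power by Lemma 5. Taking $d=n$ proves **(a)**. Taking $d=n/2$ proves **(b)** for $n\equiv2\pmod4$.

It remains to prove (b) when $n=qk$, where $q\ge4$ is a power of $2$ and $k$ is odd.

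**Step 1.** *For some $\delta\in D$, the number $|\delta|$ is a rational $(n/2)$th power, and $\delta>0$ if $8\mid n$.*

If (A$_n$) holds, this is Lemma 5. Otherwise (B$_n$) holds. Lemma 5, applied to $\delta^2$, then shows that $n\mid 4v_p(\delta)$ for all $p$ and all $\delta\in D$. So every element of $D$ is a $k$th power. It now suffices to find $\delta\in D$ such that $|\delta|$ is a $(q/2)$th power, with $\delta>0$ if $8\mid q$.

If (A$_q$) holds, this is again Lemma 5. Otherwise (B$_q$) holds. Odd primes are unramified in $\mathbb Q(\zeta_q)$, so $q\mid 2v_p(\delta)$ for all odd $p$ and all $\delta\in D$. By Lemma 3, choose $\delta\in D$ that is an $n$th power in $\mathbb Q_2$. Then also $q\mid v_2(\delta)$, so $|\delta|$ is a rational $(q/2)$th power. Both $\delta$ and $|\delta|$ are squares in $\mathbb Q_2$, and $-1$ is not, so $\delta>0$.

This proves (b) when $8\mid n$.

**Step 2.** *The sign when $n=4k$ with $k\ge3$ odd.*

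Suppose that (b) fails. By Step 1, we can list $\alpha,\beta,\gamma$ as $\delta_1,\delta_2,\delta_3$ so that $\delta_1=-t^{2k}$ with $t\in\mathbb Q^\times$.

An automorphism that fixes an $n$th root of $\delta_1$ fixes $\sqrt{\delta_1}$, and hence fixes $i=\sqrt{-1}$. So by (3), the group $G_k$ is covered by the kernels of $\sigma\mapsto\sigma(i)/i$, $\chi_{\delta_2}$ and $\chi_{\delta_3}$. The first character is nontrivial because $i\notin\mathbb Q(\zeta_k)$. The other two have odd order, so by Lemma 4 one of them is trivial. By Lemma 5, we may assume that $\delta_2$ is a rational $k$th power.

Since (b) fails, $\delta_2$ is not a square. Nor is $\delta_1$, so by (c) either $\delta_3$ or $\delta_1\delta_2\delta_3$ is a square. Thus $-\delta_3/\delta_j$ is a square for $j=1$ or $j=2$. As $\delta_1$ and $\delta_2$ are both $k$th powers, our three numbers are
$$\delta_j\cdot(1,\,-X^k,\,-Y^2)\qquad\text{with }X,Y\in\mathbb Q^\times,$$
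where $\delta_1$ is the first or second entry. One entry is the sum of the other two, so
$$Y^2=X^k+1\qquad\text{or}\qquad Y^2=(\pm X)^k-1 .$$

Write $X=A/B$ in lowest terms with $B>0$. The right side then has the reduced form $(\pm A^k\pm B^k)/B^k$, so $(\pm A)^k+(\pm B)^k$ is a nonzero square. By the Darmon–Merel theorem, $k=3$. The quoted fact for $k=3$ gives $X=2$ and $Y^2=9$. Our three numbers are therefore
$$t^6\cdot(-1,\,8,\,9)\qquad\text{or}\qquad t^6\cdot(\tfrac18,\,-1,\,-\tfrac98).$$

Modulo $19$, the bracketed triples are $(18,8,9)$ and $(12,18,6)$, while the nonzero sixth powers are $1,7,11$. So no element of $D$ is a sixth power in $\mathbb Q_{19}$. Since $n=12$, this contradicts Lemma 3.

This completes the proof of the Theorem. ∎

## 5. Why Step 2 is needed

In [9], part (iii)(b) is deduced from Theorem 2(ii) of that paper. For $n=12$, that theorem asserts the following: if none of three rationals is a sixth power and the first is not a cube, then modulo infinitely many primes none of them is a twelfth power.

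The triple $(4,-27,-64)$ is a counterexample. Let $p>3$ be prime.

- If $p\equiv1\pmod4$, then $-64=(1+\sqrt{-1})^{12}$ modulo $p$.
- If $p\equiv7\pmod{12}$, then $-27=(\sqrt{-3})^6$ modulo $p$, and every sixth power is a twelfth power.
- If $p\equiv11\pmod{12}$, then every square, in particular $4$, is a twelfth power.

So the sign cannot be removed using congruences alone. Step 2 removes it by also using the relation $\alpha+\beta=\gamma$.
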